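# A Short Proof of the MIMOME Secrecy Capacity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khisti and Wornell showed that the secrecy capacity of the multi-antenna Gaussian wiretap (MIMOME) channel is the saddle value of a minimax problem, and that a Gaussian input attains it. We give a short proof of the full theorem for arbitrary channel matrices. The receiver is given extra antennas that pick up nothing from the best Gaussian input, but make the eavesdropper's channel degraded. One application of data processing for relative entropy then yields both the converse and the saddle point. The proof uses no minimax theorem, extremal entropy inequality or limiting argument, and singular matrices need no separate treatment.

## I. Introduction

In the wiretap channel [1], a sender wants a message to be decoded by one listener and kept from another. Csiszár and Körner [2] found the largest possible rate for discrete memoryless channels, and the scalar Gaussian case was solved in [3]. When the terminals have several antennas, neither listener need be stronger than the other, and the formula of [2] is hard to evaluate.

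Khisti and Wornell [4], [5], and independently Oggier and Hassibi [6], solved this case through a Sato-type minimax upper bound. The proof in [4] obtains a saddle point from the minimax theorem. It then combines the optimality conditions of both players with a water-filling analysis. Singular noise covariances require a second argument at each stage.

The closest work to ours is the shorter proof of Liu and Shamai [7], which adapts the channel enhancement method of [8]. They treat identity channel matrices under a covariance constraint, and absorb a Lagrange multiplier into the receiver's noise to obtain a degraded channel. They solve that channel using Wyner's formula and an extremal entropy inequality, proved in their arXiv version from de Bruijn's identity and a Fisher information inequality. General channel matrices are reached by a limiting argument. This route gives the log-determinant formula, but not the minimax form. Closed forms under a covariance constraint were later derived through estimation theory [9] and matrix decompositions [10]. Gaussian optimality in such problems can also be proved by a doubling argument [11].

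We keep the idea from [7] of absorbing the multiplier into the receiver's channel, and shorten the argument in two ways. First, the multiplier is appended to the channel matrix as extra rows. Degradedness then follows from one cancellation, whatever the sizes and ranks of the matrices, and the least favorable noise appears explicitly. Second, we compare both outputs with the outputs of the best Gaussian input, directly at block length $n$. This one step disposes of non-Gaussian inputs, competing covariances and dependence across time.

The tools are classical. Lemma 2 begins with Douglas's factorization [12], and Lemma 3 is a Gaussian instance of Topsøe's identity [13]. Comparison with a Gaussian reference law also underlies the worst additive noise lemma [14], and auxiliary output laws have been used in wiretap converses before, for example in [15]. Apart from textbook facts, the only result we quote is the direct part of the wiretap coding theorem.

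## II. Channel Model

The sender, receiver and eavesdropper have $n_t$, $n_r$ and $n_e$ antennas. At time $t$ the two listeners observe

$$
y_r(t)=H_r x(t)+z_r(t),\qquad y_e(t)=H_e x(t)+z_e(t). \tag{1}
$$

The matrices $H_r\in\mathbb C^{n_r\times n_t}$ and $H_e\in\mathbb C^{n_e\times n_t}$ are arbitrary, constant and known to everyone. Each noise is $\mathcal{CN}(0,I)$, independent over time and independent of the message and input.

A code of length $n$ and rate $R$ maps a uniform message $w$, with at least $e^{nR}$ values, to an input $x^n$. The map may be random, and must satisfy

$$
\frac1n\sum_{t=1}^n E\|x(t)\|^2\le P, \tag{2}
$$

where $P>0$. The secrecy capacity $C$ is the supremum of the rates at which both the receiver's error probability and $\frac1n I(w;y_e^n)$ can be driven to zero. Neither quantity depends on the correlation between $z_r$ and $z_e$, so we may choose that correlation freely.

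Logarithms are natural, $\dagger$ is the conjugate transpose, and $\preceq$ is the positive semidefinite order.

## III. MIMOME Secrecy Capacity

The admissible input and noise covariances form the sets

$$
\mathcal K_P=\{K\succeq0:\operatorname{tr}K\le P\},\qquad
\mathcal K_\Phi=\left\{K_\Phi=\begin{bmatrix}I&\Phi\\ \Phi^\dagger&I\end{bmatrix}: K_\Phi\succeq0\right\}.
$$

For $x\sim\mathcal{CN}(0,K)$ and $(z_r,z_e)\sim\mathcal{CN}(0,K_\Phi)$, let

$$
R_+(K,K_\Phi)=I(x;y_r\mid y_e),\qquad
R_-(K)=I(x;y_r)-I(x;y_e)=\log\frac{\det(I+H_rKH_r^\dagger)}{\det(I+H_eKH_e^\dagger)}.
$$

Since $I(x;y_r)\le I(x;y_r,y_e)$, the chain rule gives

$$
R_-(K)\le R_+(K,K_\Phi)\qquad\text{for all }K,\ K_\Phi. \tag{3}
$$

**Theorem 1** (Khisti and Wornell [4])**.** *The channel (1) has secrecy capacity*

$$
C=\min_{K_\Phi\in\mathcal K_\Phi}\ \max_{K\in\mathcal K_P}R_+(K,K_\Phi). \tag{4}
$$

*This minimax problem has a saddle point $(\bar K,\bar K_\Phi)$ at which*

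$$
C=R_+(\bar K,\bar K_\Phi)=\log\frac{\det(I+H_r\bar KH_r^\dagger)}{\det(I+H_e\bar KH_e^\dagger)}. \tag{5}
$$

*Any maximizer of $R_-$ over $\mathcal K_P$ can serve as $\bar K$.*

The inner maximum in (4) is always attained, possibly with value $+\infty$. Indeed, if the range of $K_\Phi$ contains that of $\left[\begin{smallmatrix}H_r\\H_e\end{smallmatrix}\right]$, then $R_+$ is continuous in $K$. Otherwise it is infinite at $K=(P/n_t)I$.

### A. Connection with the Csiszár–Körner Capacity

We use the direct part of the coding theorem of [1], [2]. For continuous alphabets with a cost constraint, it is contained in [16, Corollary 2].

**Fact 1.** *If $u\to x\to(y_r,y_e)$ is a Markov chain and $E\|x\|^2\le P$, then $C\ge I(u;y_r)-I(u;y_e)$. In particular, $C\ge R_-(K)$ for every $K\in\mathcal K_P$.*

Theorem 1 shows that $u=x\sim\mathcal{CN}(0,\bar K)$ is the best choice in Fact 1.

### B. Structure of the Optimal Solution

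The proof constructs $\bar K_\Phi$ from $\bar K$. Its off-diagonal block $\bar\Phi$ has a closed form, given in the Appendix, and satisfies

$$
H_e\bar K=\bar\Phi^\dagger H_r\bar K. \tag{6}
$$

Thus the eavesdropper is degraded on the subspace that the sender actually uses, as observed in [4]. The extra antennas introduced below extend this degradedness to the whole input space.

## IV. Proof of Theorem 1

Fix a maximizer $\bar K$ of the continuous function $R_-$ on the compact set $\mathcal K_P$. For any matrix $H$ with $n_t$ columns, write

$$
\Sigma=I+H\bar KH^\dagger,\qquad J=H^\dagger\Sigma^{-1}H.
$$

A subscript on $H$ carries over to $\Sigma$ and $J$.

Section IV-A records the first-order condition at $\bar K$. Section IV-B turns it into a degraded channel and a noise covariance. Section IV-C bounds the information carried by any input under that noise, and Section IV-D deduces the theorem.

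### A. Optimal Input Covariance Property

**Lemma 1.** *There are $\lambda\ge0$ and $M\succeq0$ such that*

$$
J_r+M=J_e+\lambda I,\qquad M^{1/2}\bar K=0,\qquad \lambda\operatorname{tr}\bar K=\lambda P. \tag{7}
$$

*Proof.* The gradient of $R_-$ at $\bar K$ is $\Delta=J_r-J_e$. As $\mathcal K_P$ is convex, $\bar K$ maximizes $\operatorname{tr}(\Delta K)$ over $\mathcal K_P$. That maximum equals $\lambda P$, where $\lambda=\max\{0,\lambda_{\max}(\Delta)\}$. Put $M=\lambda I-\Delta\succeq0$. Then

$$
\|M^{1/2}\bar K^{1/2}\|_F^2=\operatorname{tr}(M\bar K)=\lambda(\operatorname{tr}\bar K-P)\le0,
$$

so all three expressions vanish. ∎

### B. Least Favorable Noise

Give the receiver $n_t$ additional antennas with channel matrix $M^{1/2}$. The augmented matrix is

$$
H_a=\begin{bmatrix}H_r\\ M^{1/2}\end{bmatrix}.
$$

Since $M^{1/2}\bar K=0$, we have $\Sigma_a=\operatorname{diag}(\Sigma_r,I)$. Hence

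$$
\det\Sigma_a=\det\Sigma_r,\qquad J_a=J_r+M=J_e+\lambda I. \tag{8}
$$

In particular $J_e\preceq J_a$. The next lemma shows that this implies degradedness.

**Lemma 2.** *If $J_2\preceq J_1$, then $H_2=\Gamma H_1$ for some $\Gamma$ with $\Gamma\Gamma^\dagger\preceq I$.*

*Proof.* The hypothesis says that $\|\Sigma_2^{-1/2}H_2v\|\le\|\Sigma_1^{-1/2}H_1v\|$ for all $v$. So the rule $\Sigma_1^{-1/2}H_1v\mapsto\Sigma_2^{-1/2}H_2v$ is a well-defined linear contraction. Extend it by zero on the orthogonal complement of its domain, and call the result $W$. Then $\Gamma=\Sigma_2^{1/2}W\Sigma_1^{-1/2}$ satisfies $\Gamma H_1=H_2$, and

$$
\Gamma\Gamma^\dagger+H_2\bar KH_2^\dagger=\Gamma\Sigma_1\Gamma^\dagger=\Sigma_2^{1/2}WW^\dagger\Sigma_2^{1/2}\preceq\Sigma_2=I+H_2\bar KH_2^\dagger .
$$

Cancel $H_2\bar KH_2^\dagger$ from both ends. ∎

Apply the lemma to write $H_e=\Gamma H_a$. At each time, draw fresh independent noises $z_a\sim\mathcal{CN}(0,I)$ and $z'\sim\mathcal{CN}(0,I-\Gamma\Gamma^\dagger)$, and set

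$$
y_a=H_ax+z_a,\qquad y_r=\text{the first $n_r$ entries of }y_a,\qquad y_e=\Gamma y_a+z'. \tag{9}
$$

This is a realization of (1), because $z_e=\Gamma z_a+z'$ is $\mathcal{CN}(0,I)$. Define $\bar K_\Phi\in\mathcal K_\Phi$ to be the covariance of $(z_r,z_e)$ in this realization.

### C. Upper Bound

Let $x^n$ be any input satisfying (2), and put $K=\frac1n\sum_t E[x(t)x(t)^\dagger]\in\mathcal K_P$.

**Lemma 3.** *Let $y(t)=Hx(t)+z(t)$, where the $z(t)$ are i.i.d. $\mathcal{CN}(0,I)$ and independent of $x^n$. Let $p$ be the density of $y^n$, and let $q$ be the density that $y^n$ would have under an i.i.d. $\mathcal{CN}(0,\bar K)$ input. Then*

$$
I(x^n;y^n)+D(p\|q)=n\log\det\Sigma+n\operatorname{tr}\big(J(K-\bar K)\big). \tag{10}
$$

*In particular, both terms on the left are finite.*

*Proof.* The left side equals $-E\log q(y^n)-h(z^n)$, and $h(z^n)=n\log\det(\pi eI)$. Since $q$ is a product of $\mathcal{CN}(0,\Sigma)$ densities,

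$$
-\tfrac1nE\log q(y^n)=\log\det(\pi\Sigma)+\operatorname{tr}\big(\Sigma^{-1}(I+HKH^\dagger)\big).
$$

Substituting $I+HKH^\dagger=\Sigma+H(K-\bar K)H^\dagger$ turns this into $\log\det(\pi e\Sigma)+\operatorname{tr}(J(K-\bar K))$. ∎

**Lemma 4.** *In the channel (9), every input satisfying (2) obeys*

$$
I(x^n;y_r^n\mid y_e^n)\le nR_-(\bar K).
$$

*Proof.* Let $D_a$ and $D_e$ be the relative entropies in Lemma 3 for $H=H_a$ and $H=H_e$. Whatever the input, $y_e^n$ is obtained from $y_a^n$ through the same channel $y\mapsto\Gamma y+z'$. Data processing therefore gives $D_e\le D_a$. Now

$$
\begin{aligned}
I(x^n;y_r^n\mid y_e^n)&\le I(x^n;y_a^n\mid y_e^n)\\
&=I(x^n;y_a^n)-I(x^n;y_e^n)\\
&=nR_-(\bar K)+n\lambda\operatorname{tr}(K-\bar K)-(D_a-D_e)\\
&\le nR_-(\bar K).
\end{aligned}\tag{11}
$$

The first line holds because $y_r$ is part of $y_a$. The second uses the Markov chain $x^n\to y_a^n\to y_e^n$. The third follows from (10) and (8). The last uses $D_e\le D_a$ and $\lambda\operatorname{tr}K\le\lambda P=\lambda\operatorname{tr}\bar K$. ∎

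### D. Saddle Value

Lemma 4 with $n=1$, together with (3), gives

$$
R_+(K,\bar K_\Phi)\le R_-(\bar K)\le R_+(\bar K,K_\Phi)\qquad\text{for all }K\in\mathcal K_P,\ K_\Phi\in\mathcal K_\Phi. \tag{12}
$$

Taking $K=\bar K$ and $K_\Phi=\bar K_\Phi$ shows that $R_+(\bar K,\bar K_\Phi)=R_-(\bar K)$. So (12) says that $(\bar K,\bar K_\Phi)$ is a saddle point, and that the minimax in (4) equals $R_-(\bar K)$.

It remains to show that $C=R_-(\bar K)$. Fact 1 gives $C\ge R_-(\bar K)$. Conversely, run a code of rate $R$ and error probability $\epsilon_n$ over the realization (9). Fano's inequality, the Markov chain $w\to x^n\to(y_r^n,y_e^n)$ and Lemma 4 give, in turn,

$$
\begin{aligned}
(1-\epsilon_n)nR-\log2&\le I(w;y_r^n)\le I(w;y_e^n)+I(w;y_r^n\mid y_e^n)\\
&\le I(w;y_e^n)+I(x^n;y_r^n\mid y_e^n)\\
&\le I(w;y_e^n)+nR_-(\bar K).
\end{aligned}
$$

Divide by $n$ and let $n\to\infty$. Every achievable rate is at most $R_-(\bar K)$, and Theorem 1 follows. ∎

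## V. Zero-Capacity Condition and Uniqueness

This section is not needed for Theorem 1. We first recover the zero-capacity condition stated in [4].

**Corollary 1.** *$C=0$ if and only if $\|H_rv\|\le\|H_ev\|$ for all $v$.*

*Proof.* We have $\det(I+HKH^\dagger)=\det(I+K^{1/2}H^\dagger HK^{1/2})$. So $H_r^\dagger H_r\preceq H_e^\dagger H_e$ implies $R_-\le0$ everywhere, and hence $C=0$. If instead $\|H_rv\|>\|H_ev\|$ for a unit vector $v$, then $R_-(Pvv^\dagger)>0$. ∎

One may ask whether (5) holds at *every* saddle point. When $C=0$ it need not. Take the scalar channel with $H_r=1$, $H_e=2$ and $\Phi=1/2$. Then $y_r-y_e/2$ is independent of $(x,y_e)$, so $R_+=0$ for every $K$. Thus $K=P$ and $\Phi=1/2$ form a saddle point, although $R_-(P)<0$.

There is no other exception, as the case of equality in Lemma 4 shows. Related statements appear in [17], on the uniqueness of the stationary point of $R_-$, and in [18], on saddle points under other power constraints.

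**Corollary 2.** *If $C>0$, then every saddle point $(K',K'_\Phi)$ of (4) has $K'=\bar K$, and therefore satisfies (5).*

*Proof.* First, $\lambda>0$. Otherwise (7) gives $J_r\preceq J_e$, and Lemma 2 and Corollary 1 give $C=0$.

By the saddle property and (12),

$$
C\ge R_+(K',\bar K_\Phi)\ge R_+(K',K'_\Phi)\ge R_+(\bar K,K'_\Phi)\ge C.
$$

So $R_+(K',K'_\Phi)=C$, and (11) is tight for $n=1$ and $x\sim\mathcal{CN}(0,K')$. This forces $D_a=D_e$.

Let $p$ and $q$ be the joint laws of $(y_a,y_e)$ under the inputs $\mathcal{CN}(0,K')$ and $\mathcal{CN}(0,\bar K)$. They share the conditional law of $y_e$ given $y_a$, so $D(p\|q)=D_a$. By (8),

$$
s:=H_a^\dagger\Sigma_a^{-1}y_a-H_e^\dagger\Sigma_e^{-1}y_e=\lambda x+\xi,
$$

where $\xi$ depends only on the noise. Under $q$ we have $E[sy_e^\dagger]=H_a^\dagger\Gamma^\dagger-H_e^\dagger=0$, so $s$ and $y_e$ are independent. Data processing now gives

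$$
D_a\ge D(p_{s,y_e}\|q_s\times q_{y_e})=I_p(s;y_e)+D(p_s\|q_s)+D_e .
$$

Hence $p_s=q_s$. Comparing the covariances of $s$ yields $\lambda^2K'=\lambda^2\bar K$. ∎

## Appendix: Closed Form of the Least Favorable Noise

Let $\ddagger$ denote the Moore–Penrose inverse. In the application of Lemma 2 that leads to (9), the contraction is $W=\Sigma_e^{-1/2}H_e(\Sigma_a^{-1/2}H_a)^\ddagger$. The identity $A^\ddagger=(A^\dagger A)^\ddagger A^\dagger$ then gives $\Gamma=H_eJ_a^\ddagger H_a^\dagger\Sigma_a^{-1}$.

By (9), $\bar\Phi^\dagger=E[z_ez_r^\dagger]$ consists of the first $n_r$ columns of $\Gamma$. Using (8) and $\Sigma_a=\operatorname{diag}(\Sigma_r,I)$, we obtain

$$
\bar\Phi=\Sigma_r^{-1}H_r\,(J_e+\lambda I)^\ddagger\,H_e^\dagger,\qquad \lambda=\max\{0,\lambda_{\max}(J_r-J_e)\}.
$$

Finally, $M^{1/2}\bar K=0$ gives $H_e\bar K=\Gamma H_a\bar K=\bar\Phi^\dagger H_r\bar K$, which is (6).
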